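# The Vacuum Structure of $\mathcal N{=}2$ $Sp(4)$ Gauge Theory with Matter in the **16**

Claude

*Autonomous unpublished manuscript*

**Abstract:** We find the exact Coulomb branch geometry of the scale invariant $\mathcal N{=}2$ $Sp(4)$ gauge theory with a half-hypermultiplet in the $\mathbf{16}$, the one matter content for this group which has remained unsolved. The solution is a family of genus 2 curves. It is derived without an ansatz for the curve, and is the only geometry compatible with the semiclassical singularities. It reproduces the full one-loop matrix of couplings and predicts the leading instanton correction. Its duality group is the Hecke group $\mathbb Z_2*\mathbb Z_5$, which is not a subgroup of $PSL(2,\mathbb Z)$. At the coupling fixed by $\mathbb Z_5$ the Coulomb branch contains a line of Argyres–Douglas points.

## 1. Introduction and Summary

The exact solution of $\mathcal N{=}2$ $SU(2)$ QCD by Seiberg and Witten [1] was carried over to $Sp(2r)$ with fundamental matter and $SO(n)$ with vector matter by Argyres and Shapere [2], who raised the question of other representations. Many of these have since been treated; see the survey in [3]. For $Sp(4)\simeq Spin(5)$ the beta function allows only the $\mathbf 4$, $\mathbf 5$, $\mathbf{10}$ and $\mathbf{16}$. Solutions are known for mixtures of $\mathbf 4$'s and $\mathbf 5$'s [2,4] and for the adjoint [5]. Here we solve the remaining theory, which has a single half-hypermultiplet in the $\mathbf{16}$. To our knowledge no curve for it has been given before.

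This theory offers little to the usual methods. It has no mass parameter, no flavor symmetry and no Higgs branch [6,7], so the induction of [2] cannot start. Rank two curves have also been sought by solving the special geometry conditions directly [8]. Argyres and Martone [9] found all solutions with polynomial coefficients, and the only one with the scaling dimensions of an $Sp(4)$ theory is the curve of [2]. Our curve has poles in its coefficients. Non-polynomial curves occur for $\mathcal N{=}4$ theories [10], but there the effective couplings are constant.

We assume only that the Coulomb branch is $\mathbb C^2$ and that at weak coupling its singularities are the semiclassical ones. These assumptions are listed as (A1)–(A3) in section 3.1. We show that they force the following solution, in the spirit of the uniqueness result known for $SU(2)$ [11].

<u>$Sp(4)$ with a half-hypermultiplet in the $\mathbf{16}$</u> is described by

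$$
\begin{gathered}
(u^4-v^2)\,y^2=x\Big[(v+u^2)(2ux+v+u^2)(x^2+ux+v-u^2)^2+(\kappa-2)\,x^2(ux+v)^3\Big],\\
\lambda=\frac{5ux+2v}{2\pi i}\,\frac{dx}{y}.
\end{gathered}\tag{1.1}
$$

Here $u,v$ have dimensions 2 and 4, and $\kappa$ is the coupling. At weak coupling

$$
5u=\phi_1^2+\phi_2^2,\qquad v+5u^2=\phi_1^2\phi_2^2,\qquad \kappa-2=\tfrac14\,5^5q^2+\dots,\qquad q=e^{i\pi\tau}. \tag{1.2}
$$

For every finite $\kappa\ne\pm2$, (1.1) is a special geometry with exactly six singular curves, each carrying one massless hypermultiplet. The poles at $v=\pm u^2$ are regular vacua.

The space of inequivalent couplings is the $\kappa^2$-sphere, with one cusp and orbifold points of orders 2 and 5. The duality group is therefore the Hecke group generated by

$$
T:\ \hat\tau\to\hat\tau+1,\qquad S:\ \hat\tau\to-\frac1{4\cos^2(\pi/5)\,\hat\tau},\qquad S^2=(ST)^5=1, \tag{1.3}
$$

where $\hat\tau$ is a finite renormalization of $\tau$. The groups found in [2], by contrast, all lie in $PSL(2,\mathbb Z)$. Non-arithmetic triangle groups have appeared before, acting on effective couplings in special vacua of $SU(n)$ QCD [12].

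As in [2], duality here means an equivalence of low-energy effective actions. We do not prove that it extends to the full theory. It would be interesting to find a string construction which makes the $\mathbb Z_5$ manifest, and to test the prediction (3.19) by a direct instanton calculation.

Section 2 collects the facts we need about genus 2 curves. In section 3 we derive (1.1), verify that it is a solution, find its dualities, and compare it with perturbation theory. Section 4 examines the $\mathbb Z_5$ point.

## 2. $U(1)^2$ Duality and Genus 2 Curves

At a generic vacuum the effective theory has special coordinates $a_\mu$, $\mu=1,2$, and a prepotential $\mathcal F$. We write $a_D^\mu=\partial\mathcal F/\partial a_\mu$ and $\tau^{\mu\nu}=\partial a_D^\mu/\partial a_\nu$, with $\mathrm{Im}\,\tau^{\mu\nu}>0$. These are defined up to $Sp(4,\mathbb Z)$.

We call a singularity *simple* if one hypermultiplet of primitive charge becomes massless there. In a suitable duality frame $a_1,a_2$ are then local coordinates and the singularity is at $a_1=0$. The functions $\tau^{11}-\frac1{2\pi i}\log a_1$, $\tau^{12}$ and $\tau^{22}$ are holomorphic there, with $\mathrm{Im}\,\tau^{22}>0$.

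The torus with period matrix $\tau^{\mu\nu}$ is either the Jacobian of a genus 2 curve or a product of two elliptic curves. In the second case $\tau^{12}=0$ in some frame, and we call the vacuum *split*. The product $\chi_5$ of the ten even theta constants has a simple zero on the split locus and vanishes nowhere else.

The curve can be recovered from the gradients at the origin of the six odd theta functions $\vartheta_m$. This goes back to Bolza. We use the form given in [13]: the binary sextic of the curve, in the basis of normalized differentials, is a constant times $\chi_5^{-1}\prod_m(\nabla\vartheta_m\cdot X)$.

Let $\omega_u,\omega_v$ be the holomorphic forms whose periods are the $u$- and $v$-derivatives of $(a_D,a)$. Changing to this basis gives

$$
y^2\propto\frac{J^2}{\chi_5}\prod_{m=1}^6\ell_m(x),\qquad \omega_u=\frac{5x\,dx}{4\pi i\,y},\qquad \omega_v=\frac{dx}{4\pi i\,y}, \tag{2.1}
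$$

where

$$
J=\det\frac{\partial(a_1,a_2)}{\partial(u,v)},\qquad 
\ell_m=\sum_\mu\partial_\mu\vartheta_m\Big(5x\frac{\partial u}{\partial a_\mu}+\frac{\partial v}{\partial a_\mu}\Big).
$$

Up to numerical factors this is the canonical frame of [8]. The dimensions of $x,\ell_m,J$ are $2,3,-4$. Scale invariance gives $\lambda=2u\,\omega_u+4v\,\omega_v$, which is the one-form in (1.1).

We need three standard properties of theta functions [13,14].

**(T1)** Duality permutes the $\vartheta_m$ through $Sp(4,\mathbb Z_2)\simeq S_6$. It preserves $\chi_5J^{-5}$ and permutes the $\ell_mJ^{-1/2}$, up to roots of unity. The monodromy of a simple singularity is a transposition, and this identifies the 15 nonzero charges mod 2 with the 15 transpositions. Two transpositions share exactly one letter if and only if the charges have odd Dirac pairing.

**(T2)** The gradients never vanish. At $\tau^{12}=0$ the theta functions factorize, so three gradients point along $(1,0)$ and three along $(0,1)$.

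**(T3)** Near a simple singularity the theta series give the following behavior.

- $\chi_5$ is $a_1^{1/2}$ times a holomorphic function. At $a_1=0$ this function is a nonzero multiple of the odd Jacobi function $\theta_1(\tau^{12}|\tau^{22})$.
- The four gradients fixed by the monodromy are $a_1^{1/8}$ times holomorphic vectors. These start as $(i\pi\theta,\theta')$, with $\theta$ a Jacobi function evaluated at $\tau^{12}/2$, so they are nonzero.
- The other two have the form $G_0\pm a_1^{1/2}G_1$ with $G_i$ holomorphic, and tend to a nonzero multiple of $(0,1)$.

On $a_1=0$ the scaling vector field is $a_2\,\partial/\partial a_2$. So the two exchanged $\ell_m$ both become proportional to $5ux+2v$.

## 3. Sp(4) with a Half-Hypermultiplet in the 16

### 3.1. Symmetries

Write $\langle\phi\rangle=\mathrm{diag}(\phi_1,\phi_2,-\phi_1,-\phi_2)$. The roots are $\pm2\phi_\mu$ and $\pm\phi_1\pm\phi_2$. The pseudoreal $\mathbf{16}$ has weights

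$$
\pm2\phi_1\pm\phi_2,\qquad \pm\phi_1\pm2\phi_2,\qquad \pm\phi_\mu\ \text{(twice each)}.
$$

If the $\mathbf 4$ has index 1, the adjoint has index 6 and the $\mathbf{16}$ has index 12. With one half-hypermultiplet the beta function vanishes and there is no global anomaly.

Up to the Weyl group, charged fields are classically massless on three loci. Their quantum fate follows from [1].

- At $\phi_1=0$ there is an $SU(2)$ with one massless flavor. It gives three simple singularities, one due to a monopole of magnetic charge $(1,0)$.
- At $\phi_1=\phi_2$ there is a pure $SU(2)$. It gives two, one due to a monopole of magnetic charge $(1,-1)$.
- At $\phi_1=2\phi_2$ one quark of electric charge $(1,-2)$ is massless. A Weyl image of it has charge $(2,-1)$.

All other vacua, including those with $u=0$, are weakly coupled. We therefore assume the following for small $q$.

**(A1)** The Coulomb branch is $\mathbb C^2$, with coordinates $u,v$ of dimensions 2 and 4. It carries a scale invariant special geometry as in section 2.

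**(A2)** Away from the origin its singularities are six distinct simple ones, $v=t_iu^2$. We write $\Delta\propto\prod_i(v-t_iu^2)$.

**(A3)** The monodromy group contains the monodromies of the four particles just named, and $\mathrm{Im}\,\tau^{\mu\nu}$ is large on $u=0$.

The electric charges of the two monopoles will not be needed. Strong coupling is reached by analytic continuation.

### 3.2. Curve and One-Form

We first show that one branch point is single-valued. By (T1) the two quarks give disjoint transpositions, say $(12)$ and $(34)$. The $(1,-1)$ monopole has odd pairing with both, so it joins the two pairs. The $(1,0)$ monopole has odd pairing with the first only, so it brings in a fifth letter. The monodromy thus has an orbit of length at least five.

The six $\vartheta_m$ form a cover of the sphere with coordinate $t=v/u^2$, simply branched at the six $t_i$. The monodromy at $t=\infty$ is the scale transformation by $i$, acting on the torus at $u=0$. Its square is $-1$, so as a permutation it has order at most two. It is also even, being a product of six transpositions. The total branching is therefore at most $6+2=8$. A connected cover of degree $n$ needs branching at least $2n-2$, so the orbits have lengths 5 and 1. Let $\vartheta_6$ be the fixed one.

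The vacua with $u=0$ are not split. If they were, this automorphism would either exchange the two elliptic curves or act on each with order 4. In the first case it would move all six $\vartheta_m$. In the second both curves would be square tori, contrary to (A3).

Now define

$$
D=\frac{\chi_5}{J^5\Delta^{1/2}},\qquad L=\frac{\ell_6}{J^{1/2}\Delta^{1/8}},\qquad P=\frac{\ell_1\cdots\ell_5}{J^{5/2}\Delta^{3/8}}. \tag{3.1}
$$

Then $y^2\propto LP/D$. By (T1) these quantities change only by constant phases under monodromy, and by (T3) they are holomorphic across $\Delta=0$. Since $\mathbb C^2\setminus\{0\}$ is simply connected they are single-valued. By Hartogs' theorem and scaling they are polynomials, of dimensions 8, 2 and 16.

Thus $L=\alpha x+\beta u$. We have $\alpha\neq0$, because $L$ is a nonzero linear form at $u=0$. A shift of $v$ by a multiple of $u^2$ then makes $L\propto x$.

From now on set $u=1$ and write

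$$
z=5x+2t,\qquad w=x+t .
$$

Since $u=0$ is not split, $D$ has degree exactly two in $t$. Give $x$ weight 1 and $t$ weight 2. Then $P$ has weight at most 8 and degree at most 5 in $x$, so its total degree is at most 6. It is fixed by its behavior at the zeros of $\Delta$ and $D$.

At each $t_i$, (T3) says that $P$ has a double root at $z=0$. The restriction of $P_x$ to the line $z=0$ has degree at most five and six zeros, so it vanishes identically:

$$
P_x=zR,\qquad \deg_xR\le3,\qquad \text{weight}(R)\le5 . \tag{3.2}
$$

The restriction of $P$ itself is a constant times $\Delta$. The constant is nonzero, since otherwise every curve would be singular. As $\Delta$ has simple zeros, the line $z=0$ meets no singular point of the plane curve $P=0$.

Near a zero of $D$ there is a frame in which $\tau^{12}$ is $D$ times a nonvanishing function. By (T2), three of the six linear forms are proportional to $x$ modulo $D$. The other three are proportional to an independent form $M=\alpha' x+\beta'$. In terms of ideals, locally

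$$
P\in(x,D)^2\,(M,D)^3,\qquad P\equiv x^2M^3 \pmod D,
$$

after rescaling $M$. By (T3) this holds even if the zero of $D$ is one of the $t_i$. It also holds if the zero is double.

Modulo $D$ we then have $P_x\equiv xM^2(5\alpha' x+2\beta')$. The factors $x$ and $M$ are nonzero on the line $z=0$, because that line avoids the singular points of $P=0$. So $t\neq0$ at the zeros of $D$, and (3.2) gives $\beta'\equiv\alpha' t$. Thus $M$ is proportional to $w$, and

$$
P\in(x,D)^2\cap(w,D)^3,\qquad D(0)\ne0 . \tag{3.3}
$$

By (3.3) and the degree bounds, $P(0,t)=c_1D^2$ and $P(-t,t)=c_2D^3$ for constants $c_i$. Here $c_1\neq0$, as the generic curve is smooth. Integrating (3.2),

$$
D^2(c_2D-c_1)=\int_0^{-t}zR\,dx=\tfrac12R(0,0)\,t^2+O(t^3). \tag{3.4}
$$

Hence $c_2\ne0$ and $D$ has no linear term. Rescaling $u$ and the normalizations of $D$ and $P$, we may take

$$
D=t^2-1,\qquad c_1=1 .
$$

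Then (3.4) gives $c_2=-1$ and $R(0,0)=-2$.

Put $E=x^2-1$, so that $(w,D)=(w,E)$. Since $z\ne0$ at the points in question, (3.3) gives $R\in(x,D)\cap(w,E)^2$. The second condition and the weight bound imply

$$
R=(b_1+b_2x)w^2+(b_3+b_4x)wE+(b_5+b_6x)E^2 .
$$

The bound $\deg_xR\le3$ gives $b_6=0$ and $b_4=-b_5$. The condition $R(0,t)=2D$ gives $b_1=2$, $b_3=0$ and $b_5=-2$. Only $b_2\equiv\kappa$ is left free:

$$
R=2(tx^3+2x^2+tx+D)+\kappa\,xw^2. \tag{3.5}
$$

Integrating,

$$
P=2tx^5+(t^2+5)x^4+6tx^3+(7t^2-5)x^2+4tDx+D^2+\kappa\,x^2w^3 . \tag{3.6}
$$

A scale transformation fixes the remaining constant, so that $y^2=-xP/D$. By the first identity below, this is the curve (1.1). Thus (A1)–(A3) allow no other solution.

### 3.3. Integrability and Singularities

We have so far used only necessary conditions. To prove the converse, define

$$
C_\pm=x^2-1\pm w,\qquad g=x(2x^2-2tx-t^2-3).
$$

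Expanding (3.5) and (3.6) gives

$$
P=(t\pm1)(2x+t\pm1)C_\pm^2+(\kappa\mp2)x^2w^3, \tag{3.7}
$$

$$
xwR-P=D\,C_+C_-, \tag{3.8}
$$

$$
DP_t-gR=(4t-2x)P . \tag{3.9}
$$

The condition $\partial_v\lambda=\omega_v$, up to an exact form, follows from

$$
\partial_t\Big(\frac zy\Big)=\frac1{2y}+\partial_x\Big(\frac g{Dy}\Big).
$$

To check this, multiply by $2Dy$ and use (3.2) and (3.9). It becomes $2z(x-t)+3D-2g_x+g/x=0$, which holds identically. Scaling then gives $\partial_u\lambda=\omega_u$. So $\partial a_D/\partial a$ is the period matrix of the curve. Wherever the curve is smooth, a prepotential exists and the metric is positive.

Now let $\kappa\neq\pm2$ and $D\neq0$. Since $P(0,t)=D^2$ and $P(-t,t)=-D^3$, we have $xw\ne0$ at any root of $P$. Then $C_\pm\ne0$ there by (3.7), and $R\neq0$ by (3.8). A multiple root can therefore occur only at $z=0$, and is exactly double. There is none at $x=\infty$, because the coefficients $2t+\kappa$ and $t^2+3\kappa t+5$ vanish together only for $\kappa^2=4$.

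The singularities are thus the zeros of

$$
\Delta=5^5P(-\tfrac25t,t)=16t^6+108\kappa t^5+825t^4-3750t^2+3125 . \tag{3.10}
$$

We have $t\Delta'-5\Delta=(t^2-25)^2(16t^2-25)$, and $\Delta$ vanishes at $t=\pm5$ or $\pm\frac54$ only if $\kappa^2=4$. So the six zeros are distinct. At each the curve acquires one node, smoothed to first order in $t$. The forms $\omega_u,\omega_v$ remain a basis, and $\lambda$ has no residue at the node. These are simple singularities.

It remains to examine $D=0$ and $u=0$. As $t\to1$ the branch points gather in two triples, resolved by $x=D\xi$ and by $w=D\xi$. With $y=D\eta$ the two limits are

$$
\eta^2=-\xi\big[(\kappa+2)\xi^2+4\xi+1\big],\qquad \eta^2=(\kappa+2)\xi^3-(3\xi-1)^2 .
$$

Both are smooth for $\kappa\ne\pm2$. The form $w\,dx/y$ tends to $d\xi/\eta$ on the first and to zero on the second. The form $-x\,dx/y$ does the opposite. Hence $\tau^{\mu\nu}$ and $J^{\pm1}$ stay finite, and the vacuum is split but regular.

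The point $t=-1$ follows by $(x,t,\kappa)\to(-x,-t,-\kappa)$. Finally, at $u=0$ the curve is $y^2=-x(x^4+\kappa vx^2+v^2)$, which is smooth. This establishes (A1) and (A2) for all $\kappa\neq\pm2$.

### 3.4. $\tau$-Dependence and S-Duality

We first show that $\kappa$ is the coupling conjugate to $u$, by deriving the analog of Matone's relation [15]. Homogeneity gives

$$
2\,\partial_\kappa\mathcal F|_a=a\cdot\partial_\kappa a_D-a_D\cdot\partial_\kappa a ,
$$

where the right side may be evaluated at fixed $u,v$. By the Riemann bilinear identity it equals $2\pi i\sum\mathrm{Res}\,(\partial_\kappa\lambda\int\lambda)$.

The form $\partial_\kappa\lambda=-x^2w^3\lambda/2P$ has double poles at the roots of $P$. Evaluating the residues and using (3.8),

$$
2\pi i\,\partial_\kappa\mathcal F=\sum_{P=0}\frac{D\,z^2xw^3}{P_x^2}=\sum_{P=0}\mathrm{Res}\,\frac{z\,x^2w^4\,dx}{C_+C_-P}.
$$

The last form has no residue at infinity. At the roots of $C_\pm$ we have $C_\mp=\mp2w$ and $P=(\kappa\mp2)x^2w^3$, so the residues there add up to $\mp\frac52(\kappa\mp2)^{-1}$. Restoring $u$,

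$$
2\pi i\,\frac{\partial\mathcal F}{\partial\kappa}=\frac{10\,u}{\kappa^2-4}. \tag{3.11}
$$

Thus $\kappa$ is a good local coupling at every finite $\kappa\neq\pm2$.

An equivalence between two of our geometries commutes with scaling, so it acts affinely on $t$. It must preserve the split locus $t=\pm1$, so it is $t\to\pm t$. By (3.10) the couplings are then equal or opposite. The second possibility is realized, since

$$
(u,v,x,y,\kappa)\to(-u,-v,x,-y,-\kappa)
$$

preserves the curve and one-form. So $\kappa^2$ labels inequivalent geometries, and $\kappa=0$ is a $\mathbb Z_2$ orbifold point.

To study $\kappa=\infty$, set $\kappa=\gamma^{-5}$ and $b=\gamma^2$, and replace $(u,v,x,y)$ by $(\gamma^{-3}u,\gamma^{-5}v,\gamma^{-2}x,\gamma^{-7}y)$. The one-form is unchanged, and the curve becomes

$$
\begin{aligned}
(u^4-bv^2)\,y^2=x\Big[&u^8+x^2(ux+v)^3-b\,u^4(5u^2x^2+4uvx+2v^2)\\
&+b^2(5u^4x^4+6u^3vx^3+7u^2v^2x^2+4uv^3x+v^4)+b^3x^4(2uvx+v^2)\Big].
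\end{aligned}\tag{3.12}
$$

This is holomorphic at $b=0$, where the generic curve is still smooth. Equation (3.11) becomes $2\pi i\,\partial_b\mathcal F=-25u/(1-4b^5)$. So $b=0$ is an interior point of the coupling space, and $b$ is a good local coupling there. For $\nu^5=1$, the curve and one-form are invariant under

$$
(u,v,x,y,b)\to(\nu u,\ v,\ \nu^{-1}x,\ \nu^{-1}y,\ \nu^{-1}b). \tag{3.13}
$$

Since $\kappa^2=b^{-5}$, this is an orbifold point of order exactly 5.

The only cusp is at $\kappa^2=4$, which must therefore be the weak coupling limit. Following [16], we take the duality group to be the orbifold fundamental group of the coupling space. This is $\mathbb Z_2*\mathbb Z_5$, acting on the uniformizing coordinate $\hat\tau$ as in (1.3). Explicitly, $4/(4-\kappa^2)$ is the Hauptmodul of this group with values $0,1,\infty$ at the points of order 5 and 2 and at the cusp. Together with (1.2), derived next, this gives $\hat\tau=\tau+\text{const}$ at weak coupling.

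### 3.5. Checks

The derivation used the number of singularities and some charges mod 2. It used neither their positions nor the one-loop prepotential, so these provide independent tests.

Put $\epsilon=\kappa-2$ and write the curve as

$$
y^2=NC_+^2+\epsilon\,Q,\qquad N=\frac{x(2x+t+1)}{1-t},\qquad Q=\frac{x^3w^3}{1-t^2}.
$$

At a root $x=x_\mu$ of $C_+=x^2+x+t-1$ we have

$$
1-t=x(1+x),\quad w=1-x^2,\quad 2x+t+1=(2-x)(1+x),\quad z=(2-x)C_+' . \tag{3.14}
$$

So $N(x_\mu)=2-x_\mu$, and at $\epsilon=0$ the period of $\lambda$ around $x_\mu$ is $\phi_\mu=\sqrt{2-x_\mu}$. This gives the first two relations in (1.2).

The discriminant (3.10) can be written

$$
\Delta=(t+5)^3(4t-5)^2(t+1)+108\,\epsilon\,t^5,
$$

and its three factors are

$$
t+5=\phi_1^2\phi_2^2,\qquad 5-4t=(\phi_1^2-\phi_2^2)^2,\qquad 25(t+1)=(4\phi_1^2-\phi_2^2)(4\phi_2^2-\phi_1^2).
$$

The singularities thus gather in groups of three, two and one, exactly on the loci of section 3.1.

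Next we compute the period matrix. At $\epsilon=0$ the curve is a sphere with coordinate $r=x/\sqrt N$, with the points $\pm r_\mu=\pm x_\mu/\phi_\mu$ glued in pairs. The normalized differentials are $\frac1{2\pi i}d\log\frac{r-r_\mu}{r+r_\mu}$, so $e^{2\pi i\tau^{12}}=\big(\frac{r_1-r_2}{r_1+r_2}\big)^2$. Using $5(2\pm\phi_1\phi_2)=(2\phi_1\pm\phi_2)(\phi_1\pm2\phi_2)$, we find

$$
e^{2\pi i\tau^{12}}\simeq\left[\frac{(\phi_1-\phi_2)(2\phi_1+\phi_2)(\phi_1+2\phi_2)}{(\phi_1+\phi_2)(2\phi_1-\phi_2)(\phi_1-2\phi_2)}\right]^2. \tag{3.15}
$$

For small $\epsilon$ the node at $x_1$ opens into branch points $x_1\pm\delta$, with $\delta^2=-\epsilon Q/(NC_+'^2)$. To leading order $\tau^{11}$ is the modulus of the torus branched at these two points and at $r^2=0,\infty$. Hence

$$
e^{2\pi i\tau^{11}}\simeq\frac{\delta^2}{64}\,(\partial_x\log r^2)^2,\qquad \partial_x\log r^2=\frac{1+t}{(1-t)N}.
$$

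By (3.14), $xw/(1-t)=(4\phi_1^2-\phi_2^2)/5$ at $x_1$. Therefore

$$
e^{2\pi i\tau^{11}}\simeq\frac{4\epsilon}{5^5}\;\frac{\phi_1^2\,(4\phi_1^2-\phi_2^2)^4(\phi_1^2-4\phi_2^2)}{(2\phi_1)^8\,(\phi_1^2-\phi_2^2)^2}, \tag{3.16}
$$

and similarly for $\tau^{22}$.

The one-loop couplings are

$$
2\pi i\,\tau^{\mu\nu}=2\pi i\,\tau\,\delta^{\mu\nu}-\sum_{\text{roots}}\alpha^\mu\alpha^\nu\log(\alpha\cdot\phi)+\frac12\sum_{\rho\in\mathbf{16}}\rho^\mu\rho^\nu\log(\rho\cdot\phi),
$$

with branches chosen to respect the Weyl group and a constant phase absorbed in $q$. Inserting the weights of section 3.1 reproduces every factor and exponent in (3.15) and (3.16), with $q^2=4\epsilon/5^5$.

The curve also predicts instanton corrections. To first order in $\epsilon$,

$$
a_\mu=\phi_\mu-\frac\epsilon2\,\mathop{\rm Res}_{x_\mu}\frac{zQ\,dx}{N^{3/2}C_+^3}.
$$

Evaluating the triple pole with (3.14), and writing $H=\phi_\mu^2$,

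$$
a_\mu^2=H-\frac{3\epsilon}8\,\frac{2H^6-15H^5+40H^4-50H^3+50H^2-55H+20}{H^2(2H-5)^3}. \tag{3.17}
$$

Adding the expressions for $H$ and $5-H$, with $V=H(5-H)$,

$$
a_1^2+a_2^2=5-\frac{15\epsilon}{32}\left[1-\frac{5V^2-44V+80}{V^2(25-4V)}\right]. \tag{3.18}
$$

Now restore $u$, solve for it in terms of the $a_\mu$, and integrate (3.11). Let $s_1=a_1^2+a_2^2$ and $s_2=a_1^2a_2^2$. Up to a multiple of $s_1$, which only redefines the coupling, the leading correction is the two-instanton term

$$
2\pi i\,\mathcal F_{\rm inst}=-\frac{3q^2}{256}\;\frac{s_1^3\,(16s_1^4-220s_1^2s_2+625s_2^2)}{s_2^2\,(s_1^2-4s_2)}+\dots \tag{3.19}
$$

Its poles can be compared with the $SU(2)$ prepotentials [1,17]. For $SU(2)$ with $W$ mass $2a$ and one massless flavor, $2\pi i\mathcal F_{\rm inst}=12\zeta a^2$, where $\zeta$ is the one-loop value of $e^{2\pi i\tau_{\rm eff}}$. As $a_1\to0$, (3.16) gives $\zeta=-q^2a_2^6/64a_1^6$. Equation (3.19) tends to $-3q^2a_2^6/16a_1^4$, in agreement.

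For pure $SU(2)$ with $W$ mass $m$, $2\pi i\mathcal F_{\rm inst}=2\zeta m^2$, where $\zeta$ is now the one-loop value of $e^{i\pi\tau_{\rm eff}}$. As $m=a_1-a_2\to0$, the ratio of (3.16) to (3.15) gives $\zeta=-3q^2a_1^4/256m^4$. Equation (3.19) tends to $-3q^2a_1^4/128m^2$, which again agrees.

## 4. Strong Coupling

A final test comes from the $\mathbb Z_5$ point. If it is an ordinary point of the coupling space, its singular vacua should have a field theory interpretation.

In the variables of (3.12) the discriminant is

$$
\Delta=16b^3v^6+108u^2v^5+825b^2u^4v^4-3750\,b\,u^8v^2+3125u^{12}.
$$

As $b\to0$, five singularities remain distinct and are permuted by $\mathbb Z_5$. The sixth, $27u^2+4b^3v\simeq0$, collapses onto the line $u=0$.

To identify the physics there, set $v=1$ and take $b\sim s^2$, $u\sim s^3$ with $s\to0$. Substitute $1/x=bX-u$ and $y=ibx^3Y$, with $X\sim s$. The leading terms on the right of (3.12) are

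$$
x^3(ux+1)^3+b^3x^5(2ux+1)=b^3x^6(X^3+bX+u).
$$

The curve therefore reduces to

$$
Y^2=X^3+bX+u,\qquad \omega_u\propto dX/Y .
$$

This is the Argyres–Douglas fixed point [18]. The modulus $u$ is its operator of dimension $6/5$, and the marginal coupling $b$ of the gauge theory becomes its relevant coupling.

We can also divide the geometry at $b=0$ by the symmetry (3.13). The quotient has coordinates $v$ and $u^5$, of dimensions 4 and 10. With $X=u^4/x$ and $Y=-u^8y/x^3$, (3.12) becomes

$$
Y^2=X^5+(vX+u^5)^3,\qquad 4\pi i\,\frac{\partial\lambda}{\partial v}=\frac{X\,dX}Y,\qquad 4\pi i\,\frac{\partial\lambda}{\partial(u^5)}=\frac{dX}Y .
$$

Up to sign conventions this is the geometry of dimensions $\{4,10\}$ in the classification of [9]. That geometry, which has no marginal coupling, is thus the $\mathbb Z_5$ quotient of the Coulomb branch of a Lagrangian theory at a self-dual point.
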